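\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{la}{Lemma}
\newtheorem*{thm}{Theorem}

\def\C{\mathbb C}
\def\N{\mathbb N}

\begin{document}
\title[Permutable entire functions]{A short proof of Bergweiler's theorem
on permutable entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bergweiler proved that a transcendental entire function satisfies an
algebraic differential equation whenever it commutes with one that does.
We give a short proof which needs only textbook function theory and the
notion of transcendence degree.
\end{abstract}
\maketitle

\section{Introduction}
Two entire functions $f$ and $g$ are called {\em permutable} if
$f\circ g=g\circ f$. An entire function $f$ satisfies an {\em algebraic
differential equation} if $P(z,f(z),f'(z),\dots,f^{(n)}(z))\equiv 0$ for
some nonzero polynomial $P$. The purpose of this note is to simplify the
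proof of the following result of Bergweiler~\cite{Ber}.

\begin{thm}
Suppose that two transcendental entire functions $f$ and $g$ are permutable
and that $f$ satisfies an algebraic differential equation.
Then $g$ also satisfies an algebraic differential equation.
\end{thm}

Permutable rational functions are understood through the work of
Fatou~\cite{Fat}, Julia~\cite{Jul} and Ritt~\cite{Rit}. Much less is known
in the transcendental case, whose systematic study goes back to
Baker~\cite{Bak}; see~\cite{Kum} for a recent survey. For functions of finite
order, Zheng and Zhou~\cite{ZZ} obtained a precursor of the theorem which
concerns linear differential equations.

The proof in~\cite{Ber} starts from a theorem of Baker~\cite[Satz~7]{Bak},
which yields an iterate $F$ of $f$ that grows faster than $g$. By a theorem
of Ostrowski~\cite{Ost}, $F$ satisfies an algebraic differential equation.
Composing this equation with $g$ leads to an identity
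\begin{equation}\label{id}
\sum_{j=1}^m h_j(z)\,G_j(F(z))=0,
\end{equation}
where the $G_j$ are monomials in $g$ and its derivatives. The coefficients
$h_j$ obtained in this way involve the derivatives of $F$, so they may be as
large as $F$. They are estimated by means of Nevanlinna's lemma on the
logarithmic derivative. The conclusion then comes from a theorem of
Steinmetz~\cite{Ste}, which is able to handle coefficients of this size.
Other proofs of Steinmetz's theorem are due to Brownawell~\cite{Bro} and to
Gross and Osgood~\cite{GO}.

We retain from~\cite{Ber} the plan of passing to a large iterate and using an
identity of the form~\eqref{id}. The new point is that $f$ can be eliminated
from the coefficients altogether: a transcendence degree argument
gives~\eqref{id} with $h_j$ that are polynomials in $g$ and its derivatives
alone (Lemma~\ref{field}). Such coefficients are bounded by Cauchy's
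inequality, and along a sequence of radii they are much smaller than $F$.
Steinmetz's theorem can therefore be replaced by a single division
(Lemma~\ref{divide}), and neither the lemma on the logarithmic derivative nor
exceptional sets occur. We do not assume the theorems of Baker and Ostrowski
either, as the little we need of them can be proved directly.

\section{Lemmas}
We write $M(r,h)=\max_{|z|=r}|h(z)|$ and denote the $n$-th iterate of $f$ by
$f^n$, with $f^0(z)=z$. Besides the maximum principle and Cauchy's
inequality, we use three standard facts; see~\cite[Chapters~VI, XI, XII]{Con}
and~\cite[Theorem~1.6]{Hay}.
\begin{itemize}
\item[(a)] If $f$ is transcendental entire, then
$\log M(r,f)/\log r\to\infty$ as $r\to\infty$. Since $\log M(r,f)$ is convex
in $\log r$, it follows that $M(3r/2,f)/M(r,f)\to\infty$.
\item[(b)] (Schottky) There is a constant $A$ such that if $\varphi$ is
holomorphic and omits $0$ and $1$ in $|z|<2$, and if $|\varphi(0)|\leq 2$,
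then $M(3/2,\varphi)\leq A$.
\item[(c)] (Poisson--Jensen) If $h\not\equiv0$ is entire, then the mean value
of $\log|h|$ on $|z|=r$ is finite and nondecreasing in $r>0$, and
\[
\log M(r,h)\leq\frac{3}{2\pi}\int_0^{2\pi}\log^+|h(2re^{i\theta})|\,d\theta .
\]
\end{itemize}

Our first lemma is a form of P\'olya's inequality~\cite{Pol} for composite
functions. As in P\'olya's argument, it comes from a covering property of the
kind discovered by Bohr.

\begin{la}\label{cover}
Let $f$ be a transcendental entire function. Then there is $r_0>0$ such that
for all $r\geq r_0$ and all entire functions $h$ we have
\[
M(r,f)\geq 3r\qquad\text{and}\qquad M(2r,h\circ f)\geq M(2M(r,f),h).
\]
\end{la}
{\em Proof}.
The first inequality follows from~(a). Put $\mu=M(r,f)$ and suppose that in
the disc $|z|<2r$ the function $f$ omits two values $a$ and $b$ with
$|a|=2\mu$ and $|b|=4\mu$. Then (b) applies to
$\varphi(z)=(f(rz)-a)/(b-a)$ and gives $M(3r/2,f)\leq(2+6A)\mu$. By~(a) this
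is false for large $r$. So for large $r$ the image of the disc contains one of
the circles $|w|=2\mu$ and $|w|=4\mu$, and the second inequality follows from
the maximum principle.\qed

\medskip
The next lemma is a weak version of Baker's growth theorem
\cite[Satz~7]{Bak}. The idea of comparing $g\circ f^n$ with $f^n\circ g$ by
means of the iterated maximum modulus is not new; compare \cite{Bak}
and~\cite{BH}.

\begin{la}\label{growth}
Let $f$ and $g$ be transcendental entire functions with $f\circ g=g\circ f$.
Then there is $q\in\N$ such that for no $d\in\N$ do we have
$M(r,f^q)=O\bigl(M(3r,g)^d\bigr)$ as $r\to\infty$.
\end{la}
{\em Proof}.
Take $r_0$ from Lemma~\ref{cover} and put $r_{n+1}=M(r_n,f)$, so that
$r_{n+1}\geq 3r_n$. By induction on $n$, using the maximum principle and
Lemma~\ref{cover} respectively,
\begin{equation}\label{iter}
M(r_k,f^n)\leq r_{k+n}\qquad\text{and}\qquad
M(2r_k,h\circ f^n)\geq M(2r_{k+n},h)
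\end{equation}
for all $k,n\geq0$ and all entire $h$. Choose $p$ with $M(2r_0,g)\leq r_p$.
Then
\[
M(2r_n,g)\leq M(2r_0,g\circ f^n)=M(2r_0,f^n\circ g)\leq M(r_p,f^n)\leq r_{n+p}
\]
for all $n$. Put $q=p+2$. For $r=2r_n$ we have $3r\leq 2r_{n+1}$. Hence the
last estimate and \eqref{iter} with $h(z)=z$ give
\[
M(3r,g)\leq r_{n+p+1}\qquad\text{and}\qquad M(r,f^q)\geq r_{n+p+2}.
\]
Since $\log r_{n+p+2}/\log r_{n+p+1}\to\infty$ by~(a), the lemma follows.\qed

\medskip
The following lemma takes the place of Steinmetz's theorem. Division by $F-b$
is a familiar device in connection with that theorem; compare~\cite{Ste,GO}.
For our purpose it is enough to divide once.

\begin{la}\label{divide}
Let $F$, $h_1,\dots,h_m$ and $G_1,\dots,G_m$ be entire functions
satisfying~\eqref{id}, and put $H(r)=\max_j M(r,h_j)$. Then either
\begin{equation}\label{sep}
\sum_{j=1}^m h_j(z)\,G_j(w)=0\qquad\text{for all }z,w\in\C,
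\end{equation}
or $M(r,F)=O\bigl(H(2r)^3\bigr)$ as $r\to\infty$.
\end{la}
{\em Proof}.
If \eqref{sep} fails, there is $b\in\C$ with
$u:=\sum_j G_j(b)h_j\not\equiv0$. Define entire functions
\[
D_j(w)=\frac{G_j(b)-G_j(w)}{w-b}
\qquad\text{and}\qquad
v(z)=\sum_{j=1}^m h_j(z)D_j(F(z)).
\]
By \eqref{id} we have $u=(F-b)v$, and so $v\not\equiv0$. There is a constant
$C$ such that
\[
|v(z)|\max\{1,|F(z)-b|\}\leq C\,H(|z|)\qquad\text{for all }z.
\]
Indeed, if $|F(z)-b|\geq1$, the left side is $|u(z)|$. Otherwise it is
$|v(z)|$, and the $D_j$ are bounded on $|w-b|\leq1$.

Take logarithms and average over $|z|=2r$. By~(c) the mean value of $\log|v|$
is bounded below as $r\to\infty$. Hence
\[
\frac1{2\pi}\int_0^{2\pi}\log^+|F(2re^{i\theta})-b|\,d\theta
\leq\log H(2r)+O(1).
\]
Using (c) again we obtain $M(r,F-b)=O\bigl(H(2r)^3\bigr)$. As $H$ is positive
and nondecreasing, the same bound holds for $M(r,F)$.\qed

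\medskip
It remains to construct the identity~\eqref{id}. We use the classical method
of transcendence degrees, which also underlies Ostrowski's
theorem~\cite{Ost} on compositions. By a {\em monomial} in $g,g',\dots$ we
mean an expression
$g(z)^{\alpha_0}g'(z)^{\alpha_1}\cdots g^{(N)}(z)^{\alpha_N}$ with integers
$\alpha_k\geq0$. Monomials are called distinct if their sequences of exponents
differ.

\begin{la}\label{field}
Let $f$ and $g$ satisfy the hypotheses of the theorem, let $q\in\N$ and put
$F=f^q$. Then \eqref{id} holds for some $m\geq1$, with distinct monomials
$G_j$ in $g,g',\dots$ and with functions $h_j\not\equiv0$ belonging to the
ring $\C[g,g',g'',\dots]$.
\end{la}
{\em Proof}.
We work in the field of functions meromorphic in $\C$. For some $n\geq0$ the
function $f^{(n)}$ is algebraic over $\C(z,f,\dots,f^{(n-1)})$. Let $Q$ be its
minimal polynomial. Differentiating $Q(f^{(n)})=0$ and noting that
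$Q'(f^{(n)})\neq0$, we see that $f^{(n+1)}$ lies in
$E:=\C(z,f,\dots,f^{(n)})$. Thus $E$ is closed under differentiation.

Let $K=\C(g,g',g'',\dots)$, let $\Phi$ consist of the $2q$ functions $f^i$ and
$f^i\circ g$ with $0\leq i<q$, and put
\[
L=K(u\circ\varphi : u\in E,\ \varphi\in\Phi).
\]
Here it suffices to let $u$ run through $z,f,\dots,f^{(n)}$, so $L$ is
finitely generated over $K$. For $\varphi\in\Phi$, the chain rule expresses
$\varphi'$ as a (possibly empty) product of factors $g'$ and $f'\circ\psi$
with $\psi\in\Phi$. Hence $(u\circ\varphi)'=(u'\circ\varphi)\varphi'\in L$ for
all $u\in E$, and so $L$ is closed under differentiation.

Now $L$ contains $F=f\circ f^{q-1}$ and, by permutability,
$g\circ F=f\circ(f^{q-1}\circ g)$. Since
\[
g^{(k+1)}\circ F=\frac{(g^{(k)}\circ F)'}{F'},
\]
it contains $g^{(k)}\circ F$ for all $k\geq0$. But $L$ has finite
transcendence degree over $K$, say $N$. Therefore
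$g\circ F,g'\circ F,\dots,g^{(N)}\circ F$ satisfy a nontrivial polynomial
equation with coefficients in $K$. Clearing denominators and discarding the
terms with coefficient zero gives~\eqref{id}.\qed

\section{Proof of the theorem}
Take $q$ from Lemma~\ref{growth}, put $F=f^q$, and let $h_j$ and $G_j$ be
given by Lemma~\ref{field}. By Cauchy's inequality,
$M(2r,g^{(k)})\leq k!\,M(3r,g)$ for $r\geq1$. Since the $h_j$ are polynomials
in $g$ and its derivatives, there is $d\in\N$ such that
\[
H(2r)=\max_j M(2r,h_j)=O\bigl(M(3r,g)^d\bigr)\qquad\text{as }r\to\infty.
\]
The second alternative in Lemma~\ref{divide} would thus give
$M(r,F)=O\bigl(M(3r,g)^{3d}\bigr)$, contrary to the choice of $q$. Hence
\eqref{sep} holds. Choosing $a\in\C$ with $h_1(a)\neq0$, we obtain
\[
\sum_{j=1}^m h_j(a)\,G_j(w)=0\qquad\text{for all }w\in\C.
\]
As the $G_j$ are distinct monomials in $g,g',\dots$, this is a nontrivial
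algebraic differential equation for $g$.\qed

\end{document}
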